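\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HC}{\mathrm{HC}}
\DeclareMathOperator{\Mor}{Mor}
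\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}

\title{Dualizability and Invertibility of $\E_n$-Algebras by Mates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of Bustillo Vazquez's criteria for an $\E_n$-algebra, or a $k$-morphism of the higher Morita category, to be fully dualizable or invertible. The known proofs compute the iterated units and counits geometrically. We show instead that their order is immaterial and that an iterated unit is recognized by the functor it represents. The argument takes place in Haugseng's model, and includes a proof that the lower adjoints exist there.
\end{abstract}

\tableofcontents

\section{Introduction}

According to the Cobordism Hypothesis \cite{BD95,Lur09}, constructing a framed extended topological field theory amounts to checking that certain duals and adjoints exist. A natural place to check this is the higher Morita category $\Mor_n(\V)$, the $(\infty,n+1)$-category of $\E_n$-algebras and iterated bimodules in $\V$ \cite{Hau17}. For $n=1$, its fully dualizable objects are the smooth and proper algebras, and its invertible objects are the Azumaya algebras.

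Lurie proposed a dualizability criterion for all $n$ in terms of factorization homology of spheres \cite[Rem.~4.1.27]{Lur09}. Brochier, Jordan, Safronov and Snyder proved it for $n=2$ and conjectured a companion criterion for invertibility \cite{BJSS21}. Bustillo Vazquez established both, for morphisms as well as objects \cite{BV26}. We reprove his two theorems.

Let $\V$ be a symmetric monoidal $\infty$-category with geometric realizations, preserved by the tensor product in each variable. Let $0\le k<n$, put $d=n-k$, and let $M\colon A\to B$ be a $k$-morphism of $\Mor_n(\V)$. For $k=0$ this means that $M$ is an $\E_n$-algebra and $A=B=\one$. The algebras
\[
L_i=\int_{(S^{i-1},D^i)}(M,A),\qquad R_i=\int_{(S^{i-1},D^i)}(M,B)
\]
act on $M$ from the left and from the right, and its relative centers are $\HC^A_j(M)=\End_{L_j}(M)$ and $\HC^B_j(M)=\End_{R_j}(M)$. Construction~\ref{con:actions} recalls the details.

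\begin{mainthm}[Full dualizability]\label{thm:A}
$M$ is fully dualizable if and only if it is dualizable as an $L_i$-module and as an $R_i$-module for all $0\le i\le d$.
\end{mainthm}

\begin{mainthm}[Invertibility]\label{thm:B}
$M$ is invertible if and only if it is fully dualizable and the universal maps
\[
L_i\longrightarrow \HC^B_{d-i}(M),\qquad R_i\longrightarrow \HC^A_{d-i}(M)
\]
are equivalences for all $0\le i\le d$.
\end{mainthm}

In \cite{BV26} the range in Theorem~\ref{thm:B} is printed as $1\le i\le d$. The case $i=0$, which is part of the conjecture in \cite{BJSS21}, cannot be omitted: for $n=1$ the zero algebra satisfies all the other conditions.

There are two earlier proofs, and both construct the $2^d$ iterated units and counits of $M$ explicitly. In \cite{BV26} this is done with stratified handlebodies and pinch maps. Scheimbauer, Steffens and Stewart \cite{SSS26} treat objects, and give a one-sided criterion for $1$-morphisms. They build a new model of $\Mor_n(\V)$ from pointless factorization algebras, import the adjunctions of Gwilliam and Scheimbauer \cite{GS18}, and identify the resulting bimodules with pushforwards along Morse functions.

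Our proof needs to know only that the lower adjunctions exist. Two formal facts replace the computation.
\begin{enumerate}
\item The order in which one takes units and counits does not matter.
\item The iterated unit of $M$ represents the functor ``whisker with $M$'' on iterated endomorphism categories.
\end{enumerate}
In the Morita category that functor lands in iterated $M$-bimodules, and these are the modules over $R_d$. Existence of the adjunctions also has a short algebraic proof. We can therefore work in Haugseng's algebraic model, where he conjectured both this existence statement and Lurie's criterion, and hoped for algebraic proofs \cite[\S1.3]{Hau17}. Geometry enters once, to recognize an enveloping algebra as a factorization homology by excision.

\subsection{Overview}

\paragraph{Section 2.} After the standard reduction to iterated units and counits, we prove the two formal facts (Lemmas~\ref{lem:exchange} and~\ref{lem:whisker}). The first is an algebraic relative of the cusp flip relation between saddles \cite{SP11}. That a calculus of mates should suffice for the invertibility criterion was anticipated in \cite{BJSS21}.

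\paragraph{Section 3.} We prove that the lower adjoints exist, that adjoints of top morphisms are detected on underlying bimodules, and that iterated units are enveloping bimodules. We then compare these with factorization homology.

\paragraph{Section 4.} We assemble the proofs of the two theorems.

\begin{notation}
Categories are $\infty$-categories. Every monoidal category is assumed to have geometric realizations, preserved by the tensor product in each variable. We write ${}_A\W_B$ for bimodules in $\W$, $\W_B$ for right modules, and $\Alg^j(\W)$ for $j$-fold iterated associative algebras, with $\Alg^0(\W)=\W$.

Composition is written in the order of tensor products, so $fg$ is $f$ followed by $g$. When juxtaposition denotes composition of $k$-morphisms, a dot denotes composition of $(k+1)$-morphisms. For an object $x$ of a higher category, $\Omega^0_x$ is that category, $\Omega^1_x=\End(x)$, $\Omega^2_x=\End(\id_x)$, and so on.

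Adjunctions are taken in the homotopy $2$-category of the relevant iterated hom category. An adjunction $f\dashv g$ has a unit $\eta\colon\id\to fg$ and a counit $\epsilon\colon gf\to\id$. By the triangle identities it gives \emph{mate equivalences} of hom categories
\begin{align*}
\Hom(xf,y)&\simeq\Hom(x,yg), &\alpha&\mapsto (x\eta)\cdot(\alpha g), &&\text{with inverse }\beta\mapsto(\beta f)\cdot(y\epsilon),\\
\Hom(gx,y)&\simeq\Hom(x,fy), &\alpha&\mapsto (\eta x)\cdot(f\alpha), &&\text{with inverse }\beta\mapsto(g\beta)\cdot(\epsilon y).
\end{align*}
\end{notation}

\section{Adjoints in Higher Categories}

In this section $\cC$ is an $(\infty,n+1)$-category in which every $j$-morphism $f$ with $1\le j<n$ has a right adjoint. We choose an adjunction $f\dashv f^R$ and write $\eta(f)$ and $\epsilon(f)$ for its unit and counit. For a word $\sigma$ in the letters $\eta,\epsilon$, we obtain $\sigma(f)$ by applying the letters from right to left.

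\subsection{Full Dualizability}

The results of this subsection are known; compare \cite[Rem.~3.4.22]{Lur09}, \cite{Ara17}, \cite{SS23} and \cite[\S\S2, 4]{BV26}. We include direct proofs.

\begin{definition}[Fully dualizable morphisms]\label{def:fd}
A $k$-morphism, $1\le k\le n$, is \emph{fully dualizable} if it lies in a subcategory of $\cC$ in which all $j$-morphisms with $k\le j\le n$ have left and right adjoints. An object of a symmetric monoidal higher category is fully dualizable if it is so as a $1$-morphism of the delooping.
\end{definition}

Call every $(n+1)$-morphism \emph{good}. By descending induction, call a $j$-morphism good if it belongs to a string of adjunctions, infinite in both directions, whose units and counits are good.

\begin{lemma}[Strings of adjunctions]\label{lem:good}
A $k$-morphism is fully dualizable if and only if it is good.
\end{lemma}
\begin{proof}
In a subcategory as in Definition~\ref{def:fd}, every morphism of dimension at least $k$ is good, by descending induction.

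Conversely, equivalences are good. Functors preserve goodness, so whiskering by morphisms of lower dimension does too. The unit and counit of a composite adjunction are composites of whiskered units and counits, so good morphisms are closed under composition, again by descending induction. Now take all morphisms of dimension less than $k$, together with the good morphisms whose iterated sources and targets of dimension at least $k$ are good. These form a subcategory, and it contains the required adjoints, units and counits.
\end{proof}

\begin{lemma}[Reversing an adjunction]\label{lem:reverse}
Let $f\dashv g$ be an adjunction of $k$-morphisms, $k<n$. If $\eta$ and $\epsilon$ have right adjoints, then $\epsilon^R$ and $\eta^R$ are the unit and counit of an adjunction $g\dashv f$. The same holds for left adjoints.
\end{lemma}
\begin{proof}
Pass to adjoints in the two triangle identities.
\end{proof}

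\begin{proposition}[Reduction to top morphisms]\label{prop:words}
Let $f$ be a $k$-morphism with $1\le k<n$, and let $\sigma$ range over the words of length $n-k$.
\begin{enumerate}
\item[(a)] $f$ is fully dualizable if and only if every $\sigma(f)$ has both adjoints.
\item[(b)] $f$ is invertible if and only if it is fully dualizable and all the adjunctions $\sigma(f)^L\dashv\sigma(f)\dashv\sigma(f)^R$ have invertible units.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Two units, or two counits, for the same morphism differ by composition with an equivalence. So if $f$ is good, then $\eta(f)$ and $\epsilon(f)$ are good. Conversely, if they are good, then so are their right adjoints, and Lemma~\ref{lem:reverse} gives a string $\cdots\dashv f\dashv f^R\dashv f\dashv\cdots$ showing that $f$ is good.

It remains to see that the unit $\eta$ and counit $\epsilon$ of an $(n-1)$-morphism $h$ are good as soon as they have both adjoints. By Lemma~\ref{lem:reverse}, $\eta^L$ and $\eta^R$ are both counits for $h^R\dashv h$, so they differ by an equivalence. Up to composition with equivalences, $\eta$ and $\eta^L$ are therefore adjoint to each other on both sides, and the string through $\eta$ continues forever. The same applies to $\epsilon$.

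(b) Equivalences are good. A left adjoint is invertible exactly when its unit and counit are, so $f$ is invertible exactly when all the $\sigma(f)$ are. An invertible morphism has invertible units. Conversely, if both units are invertible, then $\sigma(f)$ has a left inverse and a right inverse.
\end{proof}

\subsection{Exchanging Units and Counits}

By Proposition~\ref{prop:words}, only four properties of an $n$-morphism matter: having a left or a right adjoint, and having a left or a right adjoint with invertible unit. We call these the \emph{adjunction properties}.

A $k$-morphism is a $1$-morphism of an iterated hom category. Call two morphisms \emph{similar} if an equivalence between these categories carries one to the other, up to composition with equivalences on both sides. Similar $n$-morphisms have the same adjunction properties. Similar morphisms of lower dimension have similar units and similar counits, whatever adjunctions are chosen. Indeed, replacing $f$ by $efe'$, with $e$ and $e'$ equivalences, conjugates the unit by $e$ and the counit by $e'$.

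\begin{lemma}[Exchange]\label{lem:exchange}
For a $k$-morphism $f$ with $k\le n-2$, the morphisms $\epsilon(\eta(f))$ and $\eta(\epsilon(f))$ are similar.
\end{lemma}
\begin{proof}
Write $f\dashv g$ with unit $\eta$ and counit $\epsilon$, and put
\[
\alpha=\eta f\colon f\to fgf,\qquad \beta=f\epsilon\colon fgf\to f .
\]
These have right adjoints $\alpha^R=\eta^Rf$ and $\beta^R=f\epsilon^R$. The counit for $\alpha$ is $c=\epsilon(\eta)f$, and the unit for $\beta$ is $e=f\,\eta(\epsilon)$. Since $\alpha\cdot\beta\simeq\id_f$, its right adjoint $s=\beta^R\cdot\alpha^R$ is an equivalence, and its unit
\[
\nu\colon\ \id_f\longrightarrow\alpha\cdot\alpha^R\xrightarrow{\ \alpha\cdot e\cdot\alpha^R\ }\alpha\cdot\beta\cdot s
\]
is invertible. By interchange and a triangle identity for $\alpha\dashv\alpha^R$, the composite
\[
\alpha^R\xrightarrow{\ \alpha^R\cdot\nu\ }\alpha^R\cdot\alpha\cdot\beta\cdot s\xrightarrow{\ c\cdot\beta\cdot s\ }\beta\cdot s
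\]
is $e\cdot\alpha^R$. So $c\cdot\beta\cdot s$ and $e\cdot\alpha^R$ differ by an equivalence. They are the images of $\epsilon(\eta)$ and $\eta(\epsilon)$ under the functors
\begin{align*}
\End(fg)&\to\Hom(fgf,f), &\gamma&\mapsto(\gamma f)\cdot\beta\cdot s,\\
\End(gf)&\to\Hom(fgf,f), &\delta&\mapsto(f\delta)\cdot\alpha^R .
\end{align*}
The first is a mate equivalence for $f\dashv g$ followed by composition with $s$. The second is a mate equivalence for the adjunction $g\dashv f$ of Lemma~\ref{lem:reverse}.
\end{proof}

\begin{corollary}[Sorting]\label{cor:sort}
Up to similarity, $\sigma(f)$ depends only on $f$ and on the number of times each letter occurs in $\sigma$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:exchange} transposes any two adjacent letters, and the remaining letters preserve similarity.
\end{proof}

\subsection{Units Represent Whiskering}

\begin{lemma}[Iterated units]\label{lem:whisker}
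Let $x\colon C\to A$ and $f\colon A\to B$ be $1$-morphisms, and let $1\le d<n$. Write $i\to t$ for the source and target of the whiskered morphism $x\,\eta^d(f)$, so that $\Hom(i,i)=\Omega^d_x$. A composite of mate equivalences $\Omega^d_{xf}\simeq\Hom(i,t)$ identifies whiskering with $f$,
\[
\Omega^d_x\longrightarrow\Omega^d_{xf},
\]
with the functor $\Hom(i,i)\to\Hom(i,t)$ given by composition with $x\,\eta^d(f)$.
\end{lemma}
\begin{proof}
Let $f\dashv g$ with unit $\eta$. The composite $\End(x)\to\End(xf)\simeq\Hom(x,xfg)$ is
\[
\alpha\longmapsto(x\eta)\cdot(\alpha fg)\simeq\alpha\cdot(x\eta),
\]
by interchange. This is the case $d=1$. It also shows that this composite is whiskering with $x\eta$ in the higher category $\Hom(C,A)$. For $d>1$, apply the case $d-1$ in that category to the $1$-morphisms $\id_x$ and $x\eta$. Whiskering with $x$ preserves adjunctions, so we may take $\eta^{d-1}(x\eta)=x\,\eta^d(f)$.
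\end{proof}

\section{Dualizability Data as Enveloping Algebras}

\subsection{The Morita Category}

For an $\E_m$-monoidal category $\W$, the objects of $\Mor_m(\W)$ carry $m$ compatible associative multiplications, and $\Mor_0(\W)=\W$. Composition in the $j$-th direction is the relative tensor product for the $j$-th multiplication, and is computed on underlying objects. We use the following facts.

\begin{enumerate}
\item[(M1)] $\Mor_m(\W)(A,B)\simeq\Mor_{m-1}({}_A\W_B)$, for an $\E_{m-1}$-monoidal structure on ${}_A\W_B$ whose unit is the free bimodule $A\otimes B$ \cite[Thm.~1.3]{Hau17}.

\item[(M2)] By construction \cite{Hau17,Hau23}, the morphisms of dimension at most $j$ in $\Mor_m(\W)$, and their compositions, are those of $\Mor_j(\Alg^{m-j}\W)$. Once its non-invertible $(j+1)$-morphisms are discarded, the latter maps to $\Mor_m(\W)$.

\item[(M3)] $\Mor_n(\V)$ is symmetric monoidal, and is monoidally equivalent to $\End(\one)$ in $\Mor_{n+1}(\V)$ \cite{Hau17,Hau23}. Tensoring with $\Omega^n_\one=\V$ makes each category of $n$-morphisms with fixed boundary a $\V$-module. Composition is $\V$-linear in each variable, compatibly with associativity and interchange.

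\item[(M4)] (Eilenberg--Watts \cite[Thm.~4.8.4.1]{Lur17}.) Let $P$ be an algebra in a monoidal category $\K$, and let $\mathcal M$ be a left $\K$-module category with compatible realizations. Then $Z\mapsto-\otimes_PZ$ identifies left $P$-modules in $\mathcal M$ with $\K$-linear, realization-preserving functors $\K_P\to\mathcal M$.

\item[(M5)] (Barr--Beck \cite[\S4.7.3, Prop.~4.8.5.8]{Lur17}.) The forgetful functor from a category of iterated bimodules to $\V$ is conservative and linear, preserves realizations, and has a linear left adjoint. Such a category is therefore $\V_R$ for an algebra $R$. A functor between monadic categories that commutes with the forgetful functors and preserves free objects is an equivalence.
\end{enumerate}

Reversing all $n$ multiplications reverses the morphisms of $\Mor_n(\V)$ in dimensions $1,\dots,n$. This exchanges $\eta$ with $\epsilon$ below the top dimension, and exchanges left with right adjoints of $n$-morphisms. Every statement below thus has a \emph{mirror image}.

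An $\E_m$-algebra $A$, as a module over itself, gives $1$-morphisms $u_A\colon\one\to A$ and $v_A\colon A\to\one$. As observed in \cite{SSS26}, whiskering with them forgets the outer actions. This defines functors
\[
\Phi\colon\Mor_m(\V)(A,B)\longrightarrow\Mor_{m-1}(\V),\qquad Z\longmapsto u_AZv_B .
\]
For an $n$-morphism $Z$ of $\Mor_n(\V)$, we call $\overline Z=\Phi^{n-1}Z$ its \emph{underlying bimodule}.

\subsection{Existence of Adjoints}

In the factorization model the next result is the theorem of \cite{GS18}. Our proof views a $1$-morphism as a monad on a free one and takes the mate of this monad. The idea resembles the construction of adjoints in condensation and orbifold completions \cite{GJF19,CM23}. Adjoints of regular bimodules also appear in \cite{SSS26}.

\begin{proposition}[Lower adjoints]\label{prop:exist}
For any $\E_m$-monoidal category $\W$, every $k$-morphism of $\Mor_m(\W)$ with $1\le k<m$ has a right adjoint.
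\end{proposition}
\begin{proof}
By (M1) we may assume $k=1$, and then by (M2) we may assume $m=2$. A $1$-morphism $M\colon A\to B$ is now an algebra in $\K={}_A\W_B$. Put $\K'={}_B\W_A$, and write $[X,Y]$ for the category of $2$-morphisms from $X$ to $Y$, that is, of $(X,Y)$-bimodules.

\emph{Step 1: the free case.} A map of algebras $\phi\colon X\to Y$ gives $2$-morphisms $\phi_!\colon X\to Y$ and $\phi^*\colon Y\to X$, both with underlying object $Y$. These assignments respect whiskering and composition, the second contravariantly. The algebra maps
\[
\iota\colon\one\to A=u_Av_A,\qquad \mu\colon v_Au_A=A\otimes A\to A
\]
satisfy the triangle identities, which here are the unit laws of $A$. So $(\iota_!,\mu_!)$ exhibits $u_A\dashv v_A$, and $(\mu^*,\iota^*)$ exhibits $v_A\dashv u_A$. Hence $f=v_Au_B$ is left adjoint to $g=v_Bu_A$, with some unit $\eta_0$. Now $f=A\otimes B$ and $g=B\otimes A$ are the unit algebras of $\K$ and $\K'$, so $[f,f]=\K$ and $[g,g]=\K'$ as monoidal categories.

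\emph{Step 2: the mate of $M$.} The category $\cH=[\id_A,fg]$ has commuting right actions of $\K$ and $\K'$. By the two mate equivalences, it is free of rank one on $\eta_0$ over each of them. The $\K$-linear endofunctors of $\K$ are the left multiplications, so this gives a monoidal equivalence $\K'\simeq\K^{\mathrm{rev}}$. Let $N$ be the algebra in $\K'$ corresponding to $M$.

Take $1$-morphisms $x\colon C\to A$ and $y\colon C\to B$. Then $\K$ acts on the left of $[xf,y]$, and $\K'$ acts on the right of $[x,yg]$. The pairing
\[
\cH\times[xf,y]\longrightarrow[x,yg],\qquad (h,Z)\longmapsto(xh)\cdot(Zg)
\]
is $\K$-balanced by associativity and $\K'$-linear by interchange. At $h=\eta_0$ it is the mate equivalence. That equivalence therefore intertwines the two actions, and induces
\begin{equation}\label{eq:modules}
\LMod_M[xf,y]\simeq\RMod_N[x,yg].
\end{equation}

\emph{Step 3: the adjunction.} Let $p\in[f,M]$ and $q\in[N,g]$ be the regular modules. Then $p$ is a left $M$-module for the action of $\K$, and $q$ is a right $N$-module for the action of $\K'$. Composition with $xp$ and with $yq$ defines functors
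\begin{equation}\label{eq:restrict}
[xM,y]\longrightarrow\LMod_M[xf,y],\qquad [x,yN]\longrightarrow\RMod_N[x,yg].
\end{equation}
Composition with $xp$ is restriction of scalars along the algebra map $xf\to xM$. This restriction is monadic, and its monad $xM\otimes_{xf}-$ is the action of $M\in\K$. So the first functor is an equivalence, and likewise the second.

Together, \eqref{eq:modules} and \eqref{eq:restrict} give $[xM,y]\simeq[x,yN]$. Each of the three equivalences is composition with data ($p$, $\cH$, $q$) independent of $x$ and $y$. By associativity and interchange, each commutes with composition with $2$-morphisms $x'\to x$ and $y\to y'$, and with whiskering by $1$-morphisms $C'\to C$. On equivalence classes we obtain bijections with this naturality in the homotopy $2$-category. Such a family is an adjunction $M\dashv N$, whose unit and counit correspond to $\id_M$ and $\id_N$.
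\end{proof}

\subsection{Dualizability of Top Morphisms}

A $(P,Q)$-bimodule $Z$ in $\V$ has a right adjoint in $\Mor_1(\V)$ if and only if it is dualizable as a $Q$-module \cite[Prop.~4.6.2.13]{Lur17}. The unit is then the action map
\begin{equation}\label{eq:unit}
P\longrightarrow Z\otimes_QZ^\vee=\End_Q(Z).
\end{equation}
In the mirror image, $Z$ has a left adjoint if and only if it is dualizable over $P$, and the unit is $Q\to\End_P(Z)$.

Versions of the following statement are proved in \cite[Prop.~5.17]{BJS21}, \cite{BV26} and \cite{SSS26}. As in \cite{BV26}, we argue by resolving with free objects. By (M1), an $n$-morphism of $\Mor_n(\V)$ is a bimodule $Z\colon P\to Q$ in a monoidal category $\K$ of iterated bimodules.

\begin{proposition}[Underlying bimodules]\label{prop:top}
The functor $-\otimes_PZ\colon\K_P\to\K_Q$ is $\V$-linearly equivalent to $-\otimes_{\overline P}\overline Z\colon\V_{\overline P}\to\V_{\overline Q}$. The morphisms $Z$ and $\overline Z$ have the same adjunction properties.
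\end{proposition}
\begin{proof}
By (M1) and (M3), the free functor $\lambda\colon\V\to\K$ is monoidal and $\lambda(V)\otimes X\simeq V\otimes X$. The free object of $\K_P$ on $V\in\V$ is thus $V\otimes P$, so the forgetful functor $\K_P\to\V_{\overline P}$ is an equivalence by (M5). The same holds for $Q$. Since $\Phi$ preserves composition, the first claim follows.

Suppose $\overline Z$ has a right adjoint. Then $-\otimes_PZ$ has a right adjoint $G$ that is $\V$-linear and preserves realizations. The canonical map $X\otimes G(Y)\to G(X\otimes Y)$, for $X\in\K$, is therefore an equivalence when $X=\lambda(V)$. Every $X$ is a realization of such objects, so $G$ is $\K$-linear. By (M4), $Z$ has a right adjoint.

Conversely, $\Phi$ preserves adjunctions. It is conservative on $(n+1)$-morphisms, so it detects invertibility of the unit. The case of left adjoints is the mirror image.
\end{proof}

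\subsection{Enveloping Bimodules}

\begin{construction}[Enveloping bimodules]\label{con:env}
Let $M\colon A\to B$ be a $1$-morphism of $\Mor_{d+1}(\V)$, with $d\ge0$, and put $u=u_A$. Since $u$ is the unit of $\Hom(\one,A)=\Mor_d(\V_A)$, we have $\Omega^d_u\simeq\V_A$. By (M1), $\Omega^d_{uM}$ is the last term $\cR_d$ of the sequence
\[
\cR_0=\V_B,\qquad \cR_j={}_M(\cR_{j-1})_M .
\]
By (M5), $\cR_d\simeq\V_R$ for an algebra $R$. Whiskering with $M$ is a linear, realization-preserving functor
\[
w\colon\V_A\longrightarrow\cR_d\simeq\V_R,\qquad X\longmapsto X\otimes_AM .
\]
By (M4) it is given by an $(A,R)$-bimodule $\sR_dM$, whose underlying left $A$-module is $M$. Its mirror image is a bimodule $\sL_dM$, whose underlying right $B$-module is $M$.

If $M$ is a $1$-morphism of $\Mor_{a+b+1}(\V)$, we define $\sR_aM$ and $\sL_aM$ by regarding it as a $1$-morphism of $\Mor_{a+1}(\Alg^b\V)$. They are bimodules in $\Alg^b\V$, hence $1$-morphisms of $\Mor_{b+1}(\V)$.
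\end{construction}

\begin{proposition}[Iterated units are enveloping bimodules]\label{prop:key}
Let $M$ be a $1$-morphism of $\Mor_{d+1}(\V)$. Up to composition with Morita equivalences, the underlying bimodule of $\eta^d(M)$ is $\sR_dM$, and that of $\epsilon^d(M)$ is $\sL_dM$.
\end{proposition}
\begin{proof}
For $d=0$ there is nothing to prove. For $d\ge1$, the morphism $Z=u\,\eta^d(M)$ is a bimodule $\one\to Q$ in $\Omega^{d-1}_u=\Mor_1(\V_A)$. Whiskering with $u$ only forgets an outer action, so $\overline Z$ is the underlying bimodule of $\eta^d(M)$.

By Lemma~\ref{lem:whisker}, $w$ is equivalent to composition with $Z$. This identification is built from compositions and interchange, so it is $\V$-linear by (M3). By Proposition~\ref{prop:top}, $w$ is then linearly equivalent to tensoring with $\overline Z$. Now apply (M4). The statement about $\epsilon^d(M)$ is the mirror image.
\end{proof}

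\subsection{Enveloping Algebras as Factorization Homology}

It remains to match Construction~\ref{con:env} with the algebras in the theorems. We use the following properties of constructible factorization algebras \cite{AFT17,KSW24}. They restrict to closed stratified subspaces by means of tubular neighborhoods, push forward along constructible bundles, and are invariant under stratified isotopy. On a line with marked points they give algebras and pointed bimodules, and collapsing an interval computes the relative tensor product (excision). Evaluating on boxes therefore gives iterated bimodules.

\begin{construction}[Canonical actions, after \cite{BV26}]\label{con:actions}
To form its factorization homology, one presents the $k$-morphism $M$ by a constructible algebra on $\R^n$, stratified by a flag. Only the last $d+1$ coordinates are used. They carry an algebra $F$ on $\R\times\R^d$, with $A$ and $B$ on the two sides of the wall $0\times\R^d$ and $M$ on the wall. For $k=0$, place $M$ on such a wall with $\one$ on both sides.

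For $a+b=d$, consider the union of a ray and a half-space
\[
Y_a=(\R_{\le0}\times0)\cup(\R_{\ge0}\times\R^a)\subset\R\times\R^a .
\]
Restrict $F$ to $Y_a\times\R^b$, and push forward along the signed distance from the origin $Y_a\to\R$, leaving $\R^b$ unchanged. The result is $M$ as an $(A,R_a)$-bimodule in $\Alg^b\V$. This defines $R_a$ and its action, and the mirror image defines the $(L_a,B)$-bimodule $M$.

Applying the construction again to this $(L_a,B)$-bimodule, in the remaining $b$ coordinates, makes $M$ an $(L_a,R_b)$-bimodule. Its action map $L_a\to\End_{R_b}(M)=\HC^B_b(M)$ is the universal map of Theorem~\ref{thm:B}, and the other map is the mirror image. These endomorphism objects exist whenever the modules are dualizable.
\end{construction}

The following is a relative form of Francis's description of $\E_d$-modules \cite[Prop.~3.16]{Fra13}.

\begin{proposition}[Comparison]\label{prop:compare}
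For the $1$-morphism $M$ presented by $F$, the $(A,R_a)$-bimodule of Construction~\ref{con:actions} is $\sR_aM$, and the $(L_a,B)$-bimodule is $\sL_aM$.
\end{proposition}
\begin{proof}
It suffices to treat $\sR_aM$. Realizations in $\Alg^b\V$ are computed in $\V$, so by changing coefficients we may assume $a=d$. Write $Y=Y_d=\ell\cup H$, with $\ell$ the ray and $H$ the half-space.

Consider a constructible algebra on $Y$, with the origin as a stratum, that is identified with $F$ on $H\setminus0$. Evaluating it on unions of an interval in $\ell$ and a box in $H$ gives an object of $\cR_d$, with a left action of the algebra carried by $\ell\setminus0$. We use two such algebras.

The first is $F|_Y$, which gives the left $A$-module $w(A)$. Indeed, for $M=\id_A$ the functor $w$ is the identity and $F|_Y$ is $A$ acting on itself. Tensoring over $A$ with $M$ gives the general case.

The second is the pushforward $S$ of $F|_{H\setminus0}$ along
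\[
z\longmapsto
\begin{cases}
\log|z|\in\ell & \text{if } |z|\le1,\\
(1-1/|z|)\,z\in H & \text{if } |z|\ge1,
\end{cases}
\]
identified with $F$ on $H\setminus0$ by the radial isotopy. It is a left $R_d$-module in $\cR_d$ whose underlying module in $\V$ is $R_d$. Thus
\[
-\otimes_{R_d}S\colon\V_{R_d}\longrightarrow\cR_d
\]
is linear and commutes with the forgetful functors. By excision, $M\otimes_{R_d}S$ is the pushforward of $F|_Y$ along the collapse of the unit half-ball. Shrinking that ball to a point identifies this pushforward with $F|_Y$, by the same radial isotopy on $H\setminus0$. So our functor carries the geometric $(A,R_d)$-bimodule $M$ to $w(A)$. By (M4) and (M5), it remains to show that $S$ is the free object of $\cR_d$ on its unit $\one\to S$.

Let $S_j\in\cR_j$ be defined in the same way from $\R_{\ge0}\times\R^j$. For $j<d$ it is an algebra in $\cR_j$, through the next coordinate. The object $S_0=B$ is free. If $S_{j-1}$ is free, it is the unit algebra of $\cR_{j-1}$. Now $S_j$ is the value of $F$ on the complement of a half-ball, which we may isotope to a half-cube. Slicing along the $j$-th coordinate of $\R^j$, we see $M$ below the cube, $S_{j-1}$ alongside it, and $M$ above it. By excision,
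\[
S_j\simeq M\otimes_{S_{j-1}}M
\]
as a pointed $M$-bimodule in $\cR_{j-1}$. This is the free bimodule on the unit of $\cR_{j-1}$, so $S_j$ is free.
\end{proof}

\section{Proof of the Criteria}

For $k=0$, we regard $M$ as a $1$-morphism $\one\to\one$ of $\Mor_{n+1}(\V)$, using (M3). This changes neither $d$ nor the statements, so we assume $k\ge1$. By Proposition~\ref{prop:exist}, the results of Section~2 apply. We abbreviate $\sL_a\Phi^{k-1}M$ to $\sL_aM$, and likewise for $\sR_a$.

\begin{proposition}[Duality data]\label{prop:data}
Let $\sigma$ be a word with $a$ letters $\epsilon$ and $b$ letters $\eta$, where $a+b=d$. Then $\sigma(M)$ has the same adjunction properties as each of the bimodules $\sR_b\sL_aM$ and $\sL_a\sR_bM$.
\end{proposition}
\begin{proof}
Since $\Phi$ preserves adjunctions, Proposition~\ref{prop:top} lets us replace $M$ by $\Phi^{k-1}M$, so that $k=1$. By Corollary~\ref{cor:sort} we may take $\sigma=\eta^b\epsilon^a$.

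By (M2), we may choose $\epsilon^a(M)$ in $\Mor_{a+1}(\Alg^b\V)$. Proposition~\ref{prop:key}, with coefficients in $\Alg^b\V$, shows that $\Phi^a\epsilon^a(M)$ differs from $\sL_aM$ by Morita equivalences. By (M2) again, the two are similar in $\Mor_{b+1}(\V)$. Hence
\[
\eta^b\epsilon^a(M),\qquad \eta^b\bigl(\Phi^a\epsilon^a(M)\bigr),\qquad \eta^b(\sL_aM),\qquad \sR_b\sL_aM
\]
all have the same adjunction properties. The first two have the same underlying bimodule, the middle two are similar, and the last two are related by Propositions~\ref{prop:key} and~\ref{prop:top}. The statement about $\sL_a\sR_bM$ is the mirror image.
\end{proof}

\subsection{Theorem A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\sigma$ be as in Proposition~\ref{prop:data}. By Proposition~\ref{prop:compare}, the left module underlying $\sR_b\sL_aM$ is $M$ with the canonical action of $L_a$. So $\sigma(M)$ has a left adjoint if and only if $M$ is dualizable over $L_a$. Using $\sL_a\sR_bM$ instead, $\sigma(M)$ has a right adjoint if and only if $M$ is dualizable over $R_b$. As $\sigma$ varies, $a$ and $b$ each take every value from $0$ to $d$. The theorem follows from Proposition~\ref{prop:words}(a).
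\end{proof}

\subsection{Theorem B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:words}(b), we may assume that $M$ is fully dualizable, and must decide when the units on both sides of every $\sigma(M)$ are invertible. By Proposition~\ref{prop:compare}, $\sR_b\sL_aM$ is the $(L_a,R_b)$-bimodule of Construction~\ref{con:actions}. By Proposition~\ref{prop:data} and \eqref{eq:unit}, the unit of $\sigma(M)\dashv\sigma(M)^R$ is invertible if and only if
\[
L_a\longrightarrow\End_{R_b}(M)=\HC^B_b(M)
\]
is an equivalence. Using $\sL_a\sR_bM$ instead, the unit of $\sigma(M)^L\dashv\sigma(M)$ is invertible if and only if $R_b\to\HC^A_a(M)$ is an equivalence. As $(a,b)$ ranges over the pairs with $a+b=d$, these are the stated conditions.
\end{proof}

\begin{remark}[Scope]
The geometric presentation of $M$ was used only in Proposition~\ref{prop:compare}, and no comparison between models of the Morita category is needed. For an arbitrary morphism of Haugseng's category, both theorems hold with the actions defined by Construction~\ref{con:env}. The proof also shows that all the $\sigma(M)$ have right adjoints if and only if $M$ is dualizable over every $R_i$. For $k=1$, this is the one-sided criterion that \cite{SSS26} proves in the pointless model.
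\end{remark}

\begin{thebibliography}{BJSS21}

\bibitem[AFT17]{AFT17} D.~Ayala, J.~Francis and H.~L.~Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. 23 (2017), 293--362.

\bibitem[Ara17]{Ara17} M.~Ara\'ujo, \emph{Coherence for 3-dualizable objects}, DPhil thesis, University of Oxford, 2017.

\bibitem[BD95]{BD95} J.~Baez and J.~Dolan, \emph{Higher-dimensional algebra and topological quantum field theory}, J. Math. Phys. 36 (1995), 6073--6105.

\bibitem[BJS21]{BJS21} A.~Brochier, D.~Jordan and N.~Snyder, \emph{On dualizability of braided tensor categories}, Compos. Math. 157 (2021); arXiv:1804.07538.

\bibitem[BJSS21]{BJSS21} A.~Brochier, D.~Jordan, P.~Safronov and N.~Snyder, \emph{Invertible braided tensor categories}, Algebr. Geom. Topol. 21 (2021), 2107--2140.

\bibitem[BV26]{BV26} P.~Bustillo Vazquez, \emph{Fully-dualizable and invertible $\E_n$-algebras}, arXiv:2603.05688.

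\bibitem[CM23]{CM23} N.~Carqueville and L.~M\"uller, \emph{Orbifold completion of 3-categories}, arXiv:2307.06485.

\bibitem[Fra13]{Fra13} J.~Francis, \emph{The tangent complex and Hochschild cohomology of $\E_n$-rings}, Compos. Math. 149 (2013), 430--480.

\bibitem[GJF19]{GJF19} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.

\bibitem[GS18]{GS18} O.~Gwilliam and C.~Scheimbauer, \emph{Duals and adjoints in higher Morita categories}, arXiv:1804.10924.

\bibitem[Hau17]{Hau17} R.~Haugseng, \emph{The higher Morita category of $\mathbb E_n$-algebras}, Geom. Topol. 21 (2017), 1631--1730.

\bibitem[Hau23]{Hau23} R.~Haugseng, \emph{Some remarks on higher Morita categories}, arXiv:2309.09761.

\bibitem[KSW24]{KSW24} E.~Karlsson, C.~Scheimbauer and T.~Walde, \emph{Assembly of constructible factorization algebras}, arXiv:2403.19472.

\bibitem[Lur09]{Lur09} J.~Lurie, \emph{On the classification of topological field theories}, arXiv:0905.0465.

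\bibitem[Lur17]{Lur17} J.~Lurie, \emph{Higher Algebra}, September 2017.

\bibitem[SP11]{SP11} C.~Schommer-Pries, \emph{The classification of two-dimensional extended topological field theories}, arXiv:1112.1000.

\bibitem[SS23]{SS23} C.~Scheimbauer and T.~Stempfhuber, \emph{Relative field theories via relative dualizability}, arXiv:2312.05051.

\bibitem[SSS26]{SSS26} C.~Scheimbauer, P.~Steffens and W.~Stewart, \emph{On dualizability and invertibility in the higher Morita category}, arXiv:2607.16953.

\end{thebibliography}

\end{document}
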